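# RECOVERING A VARIETY FROM THE CRITICAL VALUES OF A PENCIL

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $X\subset\mathbb P^N$ be a smooth complex projective variety of dimension $n$, embedded by a complete linear system $|L|$, whose dual variety is a hypersurface of degree $\delta$. A Lefschetz pencil $F=f+tg$ of hyperplane sections of $X$ has a singular member for exactly $\delta$ values of $t$. These are the *critical values* of $F$, and their set will be denoted $\mathrm{Crit}(F)$. It is a bare set of numbers: we record neither the singular members nor the monodromy. The problem is to decide whether $\mathrm{Crit}(F)$ determines $X$ and $F$.

Two cases are classical, and they have opposite answers. A Lefschetz pencil of quadrics is determined by its critical values. On a curve, the critical values are the branch points of a covering of $\mathbb P^1$, and Hurwitz [H] showed that many coverings share them. We prove that in dimension at least two the first behaviour is the rule (Theorem 6.1.1).

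**Main Theorem.** *Let $X\subset \mathbb P^N$ be an admissible variety and $F$ a general pencil on $X$. Let $X'\subset\mathbb P^N$ be any admissible variety and $F'$ any Lefschetz pencil on $X'$. If $\mathrm{Crit}(F)=\mathrm{Crit}(F')$, then a linear change of coordinates carries $(X,F)$ to $(X',F')$.*

The varieties need not be general in moduli, and they are not assumed to have the same dimension. Admissibility is defined in 2.2. Every smooth projective variety of dimension at least two is admissible when embedded by a high power of an ample line bundle. So is every linearly normal abelian variety of dimension at least two, and every K3 surface of Picard number one and degree $20$ or at least $24$.

For pencils of hypersurfaces we obtain a complete answer (Theorem 6.2.1).

**Theorem.** *A general pencil of forms of degree $d\ge2$ on $\mathbb P^n$ is determined by its critical values, up to a linear change of variables, except precisely when $n=1$ and $d\ge 3$, or $(n,d)=(2,3)$.*

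Outside the exceptions, it follows that every rational projective invariant of a pencil of hypersurfaces is a rational function of the invariants of one binary form, its discriminant.

The closest earlier results that we know are the following. Arakelov [A] proved finiteness for non-isotrivial families of curves of given genus at least two with given critical values. Vakil [V] studied the sets of twelve points arising from pencils of plane cubics. Ongaro and Shapiro [OS] studied the enumeration of projections of plane curves with given branch points. Kulikov [Ku], in his work on Chisini's conjecture, recovered a surface other than the Veronese from the branch curve of a generic projection, that is, from a general *plane* section of its dual variety. The Main Theorem uses only a *line* section, and holds in all dimensions $n\ge 2$. We have not found the question treated in this generality, nor answered for hypersurfaces beyond the cases just mentioned.

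Here is the plan of the proof. As in Donagi's generic Torelli theorem [D], we use the tangent space to the locus of critical sets. The basic observation is that adding $\varepsilon v$ to $g$ moves a critical value $t_i$ exactly $t_i$ times as fast as adding $\varepsilon v$ to $f$. In Section 3 we prove a converse: any two deformations whose velocities are so related are of this form. In particular $X'$ cannot move in moduli as $F$ varies. As in [CS], Section 5, a deformation is tested by its values at the points of contact, and the test is reduced to a vanishing theorem. The vanishing comes from a Koszul complex of the kind used by Green [G].

It remains to compare two fixed varieties. Equality of critical values gives a local correspondence between their linear systems. It respects lines, but it is defined only modulo automorphisms. In Section 4 we show that such a correspondence is finite and unramified in codimension one, and hence linear. Section 5 verifies the hypotheses for Veronese varieties, and Section 6 completes the proofs.

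The genericity of $F$ is used throughout, and we make no claim about special pencils.

**1.1. Notations and conventions.** We work over $\mathbb C$. Every embedded variety $X\subset\mathbb P^N$ is smooth, connected, nondegenerate and linearly normal. We write $L=\mathcal O_X(1)$ and $V=H^0(X,L)$. Objects attached to a second variety $X'$ carry a prime. The space of polynomials in $t$ of degree at most $k$ is $P_k$. "General" means outside a proper Zariski closed subset.

## 2. Pencils and admissible varieties

**2.1. The basic set up.** Assume that the dual variety of $X$ is a hypersurface, with reduced equation $D\in\mathrm{Sym}^\delta V^*$. This holds whenever $X$ is not covered by lines. A *pencil* is an element $F=f+tg$ of $V\otimes P_1$, and its *discriminant* is
$$\Delta(F)=D(f+tg)\in P_\delta .$$

We call $F$ a *Lefschetz pencil* if $\Delta(F)$ has $\delta$ distinct nonzero roots $t_1,\dots,t_\delta$. Thus the parameter is chosen so that $f$ and $g$ have smooth zero loci. The divisor of $f+t_ig$ then has a single singular point $z_i$. This is an ordinary double point, and $g(z_i)\neq0$. The differential of $D$ at $f+t_ig$ is a nonzero multiple of evaluation at $z_i$. For these facts and for biduality see [GKZ], Chapter 1, and [Ka].

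The pairs $(X,F)$ and $(X',F')$ are *equivalent* if there is a linear isomorphism $\Phi:V\to V'$ with $\Phi(F)=F'$ whose transpose maps $X'$ onto $X$. By biduality, the last condition means that $D'\circ\Phi$ is proportional to $D$.

Let $\Sigma$ be the bundle of differential operators of order at most one on $L$. There are exact sequences
$$0\to\mathcal O_X\to\Sigma\to T_X\to0,\qquad 0\to\Sigma\to V^*\otimes L\to\mathcal N_X\to0, \tag{1}$$
and $H^1(\Sigma)$ classifies first order deformations of $(X,L)$ ([S], Section 3.3).

By the second sequence, $H^0(\Sigma)\subset\mathrm{End}\,V$ is the Lie algebra of the group of linear transformations preserving $X$. Hence there is a linear form $c$ on $H^0(\Sigma)$ with
$$dD_h(\xi h)=c(\xi)D(h)\qquad\text{for all } h\in V. \tag{2}$$
Let $G\subset GL(V)$ be the identity component of the stabilizer of the polynomial $D$. Its Lie algebra is $\mathfrak g=\ker c$. It contains no nonzero scalar, so it injects into $H^0(T_X)$. We set
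$$B=\{h\in V:\ \xi h=0\text{ for some nonzero }\xi\in\mathfrak g\},$$
a closed cone in $V$.

**2.2. Definition.** The variety $X$ is *admissible* if $n\ge2$, its dual is a hypersurface, and the following conditions hold.

**(A)** $H^1(\Lambda^2\Sigma\otimes L^{-1})=0$, and $H^{j-2}(\Lambda^j\Sigma\otimes L^{1-j})=0$ for $4\le j\le n+1$.

**(B)** The cone $B$ is contained in $\{D=0\}$ and has codimension at least $3$ in $V$.

**(C)** For general $f\in V$, there is no $g\ne0$ such that $f+sg\in G\cdot f$ for all small $s$.

Conditions (B) and (C) are automatic if $\mathfrak g=0$.

**Proposition 2.2.1.** *Let $n\ge2$. Then $X$ is admissible in each of the following cases.*

*a) $L$ is a sufficiently high power of an ample line bundle.*

*b) $K_X\otimes L$ is ample, $H^1(T_X\otimes L^{-1})=0$, and $\mathfrak g=0$.*

*Proof.* In neither case is $X$ covered by lines: in a) it contains none, and a general line $\ell$ of a covering family would have $K_X\cdot\ell\le-2$. Also, $\Lambda^j\Sigma$ is an extension of $\Lambda^jT_X$ by $\Lambda^{j-1}T_X$.

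In case b), Serre duality and the Akizuki–Nakano theorem give
$$H^i(\Lambda^pT_X\otimes L^{-k})=H^{n-i}(\Omega_X^p\otimes K_X\otimes L^k)^*=0\qquad(p>i,\ k\ge1).$$
Together with $H^1(T_X\otimes L^{-1})=0$, this proves (A).

In case a), Serre vanishing gives $H^i(\Lambda^j\Sigma\otimes L^{1-j})=0$ for all $i<n$ and $j\ge2$, which includes (A). If $D(h)\ne0$, the map $\Sigma\to L$, $\xi\mapsto\xi h$, is surjective. Its kernel has a Koszul resolution with terms $\Lambda^j\Sigma\otimes L^{1-j}$ for $j\ge2$, and therefore has no nonzero sections. Thus $B\subset\{D=0\}$.

Let $r=h^0(T_X)$. We may assume that $V$ separates $2$-jets at any $2r+3$ distinct points. For $\xi,\eta\in\mathfrak g$ with $\xi\neq0$, the operators $\xi$ and $\xi^2+\eta$ have nonzero symbol at a general point. Their kernels in $V$ thus have codimension at least $2r+3$. These operators depend on at most $2r$ parameters, so the union of their kernels has codimension at least $3$. This proves (B).

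Finally, suppose that $f+sg\in G\cdot f$ for small $s$, with $g\ne0$. Write
$$f+sg=\exp(s\xi+\tfrac12s^2\eta+\cdots)f .$$
Then $\xi f=g$ and $(\xi^2+\eta)f=0$, so $f$ lies in the same union. This proves (C). ∎

*Remark.* Case b) applies to abelian varieties, since $T_X$ is trivial and only finitely many translations preserve $L$. For a K3 surface it requires only $H^1(\Omega^1_X\otimes L)=0$. This vanishing holds when the Picard group is generated by $L$ and $L^2=20$ or $L^2\ge24$ (see [T]).

## 3. The infinitesimal picture

**3.1. Velocities of the critical values.** Let $F$ be a Lefschetz pencil. On an affine cover $\{U_\alpha\}$ of $X$, a first order deformation $m$ of $(X,L,F)$ is given by a cocycle $\xi_{\alpha\beta}$ of $\Sigma$ and by local sections $F+\varepsilon\sigma_\alpha$, where
$$\sigma_\alpha\in L(U_\alpha)\otimes P_1,\qquad \sigma_\alpha-\sigma_\beta=\xi_{\alpha\beta}F .$$
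Let $\kappa(m)\in H^1(\Sigma)$ be the class of $\xi_{\alpha\beta}$.

The critical value $t_i$ moves to $t_i+\varepsilon\tau_i(m)$. Differentiating the equation $F(z,t)=0$ at the singular point gives
$$\tau_i(m)=-\frac{\sigma_\alpha(z_i,t_i)}{g(z_i)}. \tag{3}$$
In particular, for $v\in V$, the deformations $F+\varepsilon v$ and $F+\varepsilon tv$ satisfy $\tau_i(tv)=t_i\tau_i(v)$. The following converse is the key step.

**Proposition 3.1.1.** *Assume (A). Let $m_1,m_2$ be first order deformations of $(X,L,F)$ such that $\tau_i(m_2)=t_i\tau_i(m_1)$ for all $i$.*

*a) We have $\kappa(m_1)=\kappa(m_2)=0$.*

*b) Suppose that each $m_k$ is a deformation $F+\varepsilon\dot F_k$ of the pencil alone. Then there are $v\in V$ and $\eta_1,\eta_2\in H^0(\Sigma)$ such that*
$$\dot F_1=v+\eta_1F,\qquad \dot F_2=tv+\eta_2F .$$

*Proof.* On $X\times\mathbb P^1$ consider the map
$$(\Sigma\otimes L^{-1})\boxtimes\mathcal O(-1)\to\mathcal O,\qquad \xi\mapsto\xi F .$$
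By 2.1, its image is the ideal of the reduced finite set $Z=\{(z_i,t_i)\}$. The codimension $n+1$ of $Z$ equals the rank of the source, so the Koszul complex resolves $\mathcal O_Z$. After twisting by $L\boxtimes\mathcal O(2)$, its terms are
$$K^{-j}=(\Lambda^j\Sigma\otimes L^{1-j})\boxtimes\mathcal O(2-j).$$

The Künneth formula gives $H^{j-1}(K^{-j})=0$ for every $j\ge2$. For $j=2$ and $j\geq4$ this is condition (A). For $j=3$ it holds because $\mathcal O(-1)$ has no cohomology. Hence $\mathcal K=\ker(K^{-1}\to K^0)$ satisfies $H^1(\mathcal K)=0$.

Let $M=\mathbb H^0([K^{-1}\to K^0])$. The exact sequence
$$0\to H^1(\mathcal K)\to M\to H^0(K^0|_Z)$$
shows that evaluation at $Z$ is injective on $M$. Pushing forward to $X$, we have
$$M=\mathbb H^0\bigl(X,[\Sigma\otimes P_1\to L\otimes P_2]\bigr).$$

Let $(\xi^k_{\alpha\beta},\sigma^k_\alpha)$ represent $m_k$. Then $(t\xi^1_{\alpha\beta}-\xi^2_{\alpha\beta},\ t\sigma^1_\alpha-\sigma^2_\alpha)$ represents an element of $M$. By (3) and the hypothesis it vanishes on $Z$, so it is a coboundary. That is, there are $\eta^1_\alpha,\eta^2_\alpha\in\Sigma(U_\alpha)$ with
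$$\xi^k_{\alpha\beta}=\eta^k_\alpha-\eta^k_\beta,\qquad t(\sigma^1_\alpha-\eta^1_\alpha F)=\sigma^2_\alpha-\eta^2_\alpha F .$$
The first equation proves a).

In case b) we have $\xi^k_{\alpha\beta}=0$, so the $\eta^k_\alpha$ glue to global sections $\eta_k$. The right side of the second equation has degree at most one in $t$. Hence $v=\dot F_1-\eta_1F$ is independent of $t$, and b) follows. ∎

**3.2. The differential of the discriminant.** For $v\in V$ put
$$u_F(v)=dD_{f+tg}(v)\in P_{\delta-1},$$
so that $d\Delta_F(v+tw)=u_F(v)+t\,u_F(w)$. Let
$$U_F=u_F(V),\qquad E_F=\mathrm{Im}\,d\Delta_F=U_F+tU_F .$$

**Lemma 3.2.1.** *Let $X$ be admissible and $F$ a Lefschetz pencil.*

*a) The kernel of $d\Delta_F$ is $\mathfrak gF$, and has dimension $\dim\mathfrak g$. The map $u_F$ is injective.*

*b) $U_F=\{p\in E_F:\ tp\in E_F\}$.*

*Proof.* By (2) and (B), no nonzero element of $H^0(\Sigma)$ annihilates $f$ or $g$. Differentiating the equation $\Delta(F)(t_i)=0$ gives
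$$\tau_i(\dot F)=-\frac{d\Delta_F(\dot F)(t_i)}{(\partial_t\Delta(F))(t_i)}.$$

Suppose that $d\Delta_F(\dot F)=0$, and apply 3.1.1 b) with $\dot F_1=0$ and $\dot F_2=\dot F$. From $v+\eta_1F=0$ we get $\eta_1g=0$, so $\eta_1=0$ and $v=0$. Thus $\dot F=\eta_2F$, and $\eta_2\in\mathfrak g$ by (2). The opposite inclusion is clear. If $u_F(v)=0$, then $v=\eta F$ for some $\eta\in\mathfrak g$. Hence $\eta g=0$, and $v=0$. This proves a).

For b), let $p=d\Delta_F(\dot F_1)$ and $tp=d\Delta_F(\dot F_2)$. By 3.1.1 b) and (2),
$$p=u_F(v)+c(\eta_1)\Delta(F).$$
Since $tp\in P_\delta$, the degree of $p$ is less than $\delta$. Therefore $c(\eta_1)=0$ and $p\in U_F$. The opposite inclusion is again clear. ∎

**3.3. The second variety does not move.**

**Proposition 3.3.1.** *Let $X\subset\mathbb P^N$ be admissible. There are finitely many varieties $X'_1,\dots,X'_r\subset\mathbb P^N$ with the following property. If $F$ is a general pencil on $X$, and $X'\subset\mathbb P^N$ satisfies (A) and carries a Lefschetz pencil $F'$ with $\mathrm{Crit}(F')=\mathrm{Crit}(F)$, then $X'$ is projectively equivalent to some $X'_j$.*

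*Proof.* The dual of such an $X'$ is a hypersurface of degree $\delta$, and $X'$ is the image of its Gauss map. So the degree of $X'$ is bounded in terms of $N$ and $\delta$. The triples $(F,X',F')$, with $X'$ satisfying (A) and $F,F'$ Lefschetz with equal critical sets, therefore form a constructible subset of a scheme of finite type.

Let $S$ be an irreducible locally closed subset of it which dominates $V\otimes P_1$. By Noetherian induction, it suffices to show that the varieties $X'$ are projectively equivalent over a dense open subset of $S$. We may assume that $S\to V\otimes P_1$ is smooth.

A tangent vector to $S$ deforms both $F$ and $(X',L',F')$, and the two deformations have the same velocities $\tau_i$. Given $v\in V$, choose any tangent vectors $m_1,m_2$ lifting $v$ and $tv$. Formula (3) on $X$ gives $\tau_i(m_2)=t_i\tau_i(m_1)$. By 3.1.1 a), applied to $X'$, both vectors have zero class in $H^1(\Sigma')$.

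Such vectors span the tangent space of $S$. By (1), the kernel of $H^0(\mathcal N_{X'})\to H^1(\Sigma')$ is the tangent space to the $PGL_{N+1}$-orbit of $X'$ in the Hilbert scheme. Hence the differential of
$$PGL_{N+1}\times S\to\mathrm{Hilb}$$
has, at each point, rank equal to the dimension of the corresponding orbit. By generic smoothness the image contains a dense orbit, as required. ∎

## 4. Invariants along a line

This section concerns linear group actions only. We fix a connected algebraic group $G\subset GL(V)$, with $\dim V\ge3$, whose cone $B$ has codimension at least $3$. A nonzero $f\notin B$ will be called *good* if there is no $g\neq0$ with $f+sg\in G\cdot f$ for all small $s$.

**4.1. The algebra of Taylor coefficients.** An *invariant at $f$* is a germ $I$ of holomorphic function at $f$ such that $dI_h(\mathfrak gh)=0$ for all $h$ near $f$. If $f\notin B$, the orbits near $f$ form a foliation. Finitely many invariants then define a submersion whose fibres are open pieces of orbits.

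Expand
$$I(f+sg)=I(f)+\sum_{k\ge1}s^kI_k(g).$$
Each $I_k$ is a homogeneous polynomial of degree $k$ on $V$. Let $A_f\subset\mathbb C[V]$ be the algebra generated by all the $I_k$, for all invariants $I$ at $f$.

**Lemma 4.1.1.** *If $f$ is good, then $A_f$ is finitely generated. The morphism $V\to\mathrm{Spec}\,A_f$ is finite, and it is unramified outside a closed subset of codimension at least $2$.*

*Proof.* If all the $I_k$ vanish at $g$, then $f+sg\in G\cdot f$ for small $s$, so $g=0$. Hence finitely many of the $I_k$ have the origin as their only common zero. Since they are homogeneous, $\mathbb C[V]$ is a finite module over the algebra that they generate. The first two assertions follow.

Let $g$ lie outside $\mathbb Cf\cup(B+\mathbb Cf)$, a set of codimension at least $2$. Then no point of the projective line spanned by $f$ and $g$ lies in $B$. On this line,
$$\mathfrak g\otimes\mathcal O(-1)\to V\otimes\mathcal O$$
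is therefore the inclusion of a subbundle.

Suppose that $v\in V$ is annihilated by the differentials at $g$ of all the $I_k$. Differentiating the expansion gives $dI_{f+sg}(v)=0$. Thus $v\in\mathfrak g(f+sg)$ for small $s$. The constant section $v$ lies in the subbundle over an open set, hence everywhere. As $H^0(\mathcal O(-1))=0$, we get $v=0$. ∎

**4.2. A criterion for linearity.**

**Proposition 4.2.1.** *Let $(V,G,f)$ and $(V',G',f')$ be as above, with $f,f'$ good and $\dim V=\dim V'$. Let $Y_0\subset V\times V'$ be a connected, locally closed complex submanifold whose two projections are local isomorphisms. Suppose that there is a bijection $I\mapsto I'$ between the invariants at $f$ and those at $f'$ such that*
$$I_k(g)=I'_k(g')\qquad\text{for all }I,\ \text{all }k\ge1,\text{ and all }(g,g')\in Y_0 .$$
*Then $Y_0$ is contained in the graph of a linear isomorphism $V\to V'$.*

*Proof.* Choose finitely many pairs $(I_k,I'_k)$ whose first members generate $A_f$ and whose second members generate $A_{f'}$. They define finite morphisms $V\to\mathbb C^q$ and $V'\to\mathbb C^q$. The fibre product
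$$W=V\times_{\mathbb C^q}V'$$
is finite over both $V$ and $V'$, and contains $Y_0$. Its equations are homogeneous, so it is a cone. For dimension reasons the Zariski closure $Y$ of $Y_0$ is an irreducible component of $W$, and so it too is a cone.

By 4.1.1 and base change, $Y\to V$ is unramified outside the preimage of a closed subset of $V'$ of codimension at least $2$. Since $Y\to V'$ is finite, this preimage has codimension at least $2$ in $Y$. Its image in $V$ is closed, of codimension at least $2$. Over the complement, $Y\to V$ is finite and unramified. It is therefore étale there, because $Y$ is integral and $V$ is smooth of the same dimension.

This complement is simply connected, so $Y\to V$ has degree one. A finite birational morphism onto $V$ is an isomorphism. Thus $Y$ is the graph of a polynomial map $\Phi:V\to V'$. It commutes with scalars, so it is linear. It is invertible because both projections of $Y_0$ are local isomorphisms. ∎

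## 5. Veronese varieties

**5.1.** Let $X=\mathbb P^n$ and $L=\mathcal O(d)$, with $n\ge2$ and $d\ge3$. Then $V=\mathrm{Sym}^dW$, where $W$ is the space of linear forms, of dimension $m=n+1$. Moreover $\Sigma=\mathcal O(1)^{\oplus m}$ and $\mathfrak g=\mathfrak{sl}(W)$.

**Proposition 5.1.1.** *If $(n,d)\ne(2,3)$, then $X$ is admissible.*

Condition (A) holds because line bundles on $\mathbb P^n$ have no cohomology in degrees $1,\dots,n-1$. The partial derivatives of a smooth form are a regular sequence of forms of degree $d-1\ge2$. They have no linear syzygy, so $B\subset\{D=0\}$. The next two lemmas complete the proof.

**5.2. Forms with infinite stabilizer.**

**Lemma 5.2.1.** *If $(n,d)\neq(2,3)$, then $B$ has codimension at least $3$.*

*Proof.* The stabilizer of a form in $B$ contains $\mathbb G_a$ or $\mathbb G_m$. So the form is annihilated by a nonzero $\xi\in\mathfrak{sl}(W)$ which is either nilpotent, or semisimple with integer eigenvalues. There are countably many conjugacy classes of such $\xi$.

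Write $\rho(U)$ for the rank of $\xi$ on a representation $U$. The class of $\xi$ has dimension $\rho(\mathrm{End}\,W)$. It therefore suffices to prove
$$\rho(\mathrm{Sym}^dW)\ \ge\ \rho(\mathrm{End}\,W)+3. \tag{4}$$

*Step 1: we may assume that $\xi$ is nilpotent.* Let $\xi$ be semisimple, with eigenspaces $W_1,W_2,\dots$ of dimensions $m_1\ge m_2\ge\cdots$. Let $e$ annihilate $W_1$ and map each $W_{i+1}$ injectively to $W_i$. Then $e$ is a nonzero nilpotent, and the centralizers of $e$ and of $\xi$ both have dimension $\sum m_i^2$. For $s\ne0$, the element $e+s\xi$ is conjugate to $s\xi$. By semicontinuity of rank, (4) for $e$ implies (4) for $\xi$.

*Step 2: the case $d\ge4$.* Let $\xi\ne0$ be nilpotent. Choose $x\in W$ with $\xi x\ne0$ and $\xi^2x=0$. A general orbit of the flow of $\xi$ meets the hyperplane $x=0$. So no nonzero multiple of $x$ is annihilated by $\xi$, and
$$\rho(\mathrm{Sym}^dW)\ge\dim\mathrm{Sym}^{d-1}W. \tag{5}$$
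This holds for a nonzero nilpotent in any dimension. For $d\ge4$ and $m\ge3$, the right side is at least $\binom{m+2}3\ge m^2-m+3$. Since $\rho(\mathrm{End}\,W)\le m^2-m$, we obtain (4).

*Step 3: the case $d=3$, $m\ge4$.* Let $\lambda_1\ge\lambda_2\ge\cdots$ be the sizes of the Jordan blocks of $\xi$. Let $y$ span the kernel of a smallest block, and put $\overline W=W/\mathbb Cy$. Then $\xi$ is nonzero on $\overline W$. Multiplication by $y$ gives an equivariant exact sequence
$$0\to\mathrm{Sym}^2W\to\mathrm{Sym}^3W\to\mathrm{Sym}^3\overline W\to0 .$$
Also $W\cong W^*$ as $\xi$-modules, so $\mathrm{End}\,W\cong\mathrm{Sym}^2W\oplus\Lambda^2W$. It is thus enough to show that
$$\rho(\mathrm{Sym}^3\overline W)\ge\rho(\Lambda^2W)+3 .$$

By (5), the left side is at least $\binom m2=\dim\Lambda^2W$. We are done if $\xi$ has at least three Jordan blocks on $\Lambda^2W$. The number of these blocks is
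$$\sum_i\lfloor\lambda_i/2\rfloor+\sum_{i<j}\lambda_j .$$
This is at least $3$, except for $\lambda=(3,1),(4),(5)$, where it equals $2$. In these three cases $\overline W$ is a single block, of size $3,3,4$ respectively. The required inequalities then read $8\ge7$, $8\ge7$ and $17\ge11$. ∎

**5.3. Lines in an orbit.**

**Lemma 5.3.1.** *Let $f$ be a smooth form of degree $d\ge3$. If $f+sg\in G\cdot f$ for all small $s$, then $g=0$.*

*Proof.* All orbits in the hypersurface $\{D=D(f)\}$ have finite stabilizers, so they are closed. Hence the whole affine line $f+sg$ lies in $G\cdot f$. The map $SL_{n+1}\to G\cdot f$ is a finite étale covering. So there is a polynomial map $\gamma:\mathbb A^1\to SL_{n+1}$ with
$$\gamma(0)=1,\qquad f(\gamma(s)x)=f(x)+sg(x).$$

By the theory of elementary divisors at $s=\infty$, we can write
$$\gamma=\alpha\cdot\mathrm{diag}(s^{a_0},\dots,s^{a_n})\cdot\beta,$$
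with $\alpha,\beta\in GL_{n+1}(\mathbb C[[1/s]])$, $a_0\ge\dots\ge a_n$ and $\sum a_i=0$. The form $h(x)=f(\alpha(\infty)x)$ is smooth. Give $x_i$ the weight $a_i$. Since $f+sg$ has at most a simple pole at infinity, every monomial of $h$ has weight at most $1$.

On the subspace $x_{k+1}=\dots=x_n=0$, at least $k+1$ partial derivatives of $h$ are not identically zero, because $h$ is smooth. One of them has index $j\le n-k$. So $h$ contains a monomial which is the product of $x_j$ and a monomial of degree $d-1$ in $x_0,\dots,x_k$. Hence
$$(d-1)a_k+a_{n-k}\le1\qquad(0\le k\le n).$$

Adding the inequalities for $k$ and $n-k$ gives $d(a_k+a_{n-k})\le2$, so $a_k+a_{n-k}\le0$. Since $\sum a_i=0$, equality holds for all $k$. In particular $(d-2)a_0\le1$. If $a_0=0$, then $\gamma$ is constant and $g=0$.

The remaining case is $d=3$, $a_0=1$, $a_n=-1$. Here $\gamma$ and $\gamma^{-1}$ have degree one in $s$, so $\gamma=1+s\xi$ with $\xi\ne0$. The coefficient of $s^2$ in $f(x+s\xi x)$ must vanish, which means that
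$$\sum_i x_iq_i=0,\qquad\text{where } q_i(x)=(\partial_if)(\xi x).$$

Choose coordinates in which $\ker\xi$ is $x_0=\dots=x_{r-1}=0$. The $q_i$ are quadrics in $x_0,\dots,x_{r-1}$, so the relation forces $q_i=0$ for $i\ge r$. Since $f$ is smooth, $q_0,\dots,q_{r-1}$ have no common zero in $\mathbb C^r\setminus\{0\}$. They are thus a regular sequence of quadrics with a nonzero linear syzygy, which is impossible. ∎

## 6. Characterizing pencils by their critical values

**6.1.** We can now prove the Main Theorem.

**Theorem 6.1.1.** *Let $X\subset\mathbb P^N$ be admissible and $F$ a general pencil on $X$. If $X'\subset\mathbb P^N$ is admissible and $F'$ is a Lefschetz pencil on $X'$ with $\mathrm{Crit}(F')=\mathrm{Crit}(F)$, then $(X,F)$ and $(X',F')$ are equivalent.*

*Proof.* By 3.3.1 we may fix $X'$. After multiplying $F'$ by a scalar, equality of the critical sets becomes $\Delta(F)=\Delta'(F')$.

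Suppose that the statement is false. The inequivalent pairs of Lefschetz pencils with equal discriminants form a constructible set, which then dominates $V\otimes P_1$. So there are a nonempty Euclidean open set $\Omega$ of Lefschetz pencils on $X$, and a holomorphic map $\psi:\Omega\to V'\otimes P_1$, such that
$$\Delta'\circ\psi=\Delta$$
and $(X,F)$ is not equivalent to $(X',\psi(F))$ for any $F\in\Omega$.

*Step 1: the situation is symmetric.* Differentiating gives $E_F\subset E'_{\psi(F)}$. By 3.2.1 b), $U_F\subset U'_{\psi(F)}$. Both spaces have dimension $N+1$ by 3.2.1 a). They are therefore equal, and so $E_F=E'_{\psi(F)}$.

By 3.2.1 a), $\Delta'$ has constant rank on Lefschetz pencils. Shrinking $\Omega$, we can choose an open set $\Omega'\supset\psi(\Omega)$ of Lefschetz pencils on which $\Delta'$ is a submersion, with connected fibres, onto a submanifold $S\subset P_\delta$. Each fibre lies in a $G'$-orbit. The map $\Delta:\Omega\to S$ is a submersion as well. Hence
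$$R=\{(F,F')\in\Omega\times\Omega':\ \Delta(F)=\Delta'(F')\}$$
is a manifold, and both its projections are submersions. For $(F,F')\in R$ we have $F'\in G'\cdot\psi(F)$, so no point of $R$ is an equivalent pair.

At each point of $R$, both $E_F$ and $E'_{F'}$ are the tangent space to $S$. So $U_F=U'_{F'}$ by 3.2.1 b), and we get an isomorphism
$$\iota=(u'_{F'})^{-1}\circ u_F:V\to V'.$$
By 3.2.1 a), the tangent vectors to $R$ are exactly the pairs
$$(v+tw+\xi F,\ \ \iota v+t\,\iota w+\xi'F'),\qquad v,w\in V,\ \xi\in\mathfrak g,\ \xi'\in\mathfrak g'. \tag{6}$$
Any tangent vector can be written in this form with $\xi=0$, and also with $\xi'=0$.

The maps from $R$ to $V$ and $V'$ given by $f$ and $f'$ are submersions. By (B) and (C), we can thus fix a point $(F_0,F'_0)\in R$ such that $f_0$ and $f'_0$ are good in the sense of Section 4.

*Step 2: the invariants correspond.* Let $I$ be an invariant at $f_0$, and consider the function $I(f)$ on $R$ near $(F_0,F_0')$. Take a tangent vector along which $f'$ is constant, and write it as in (6) with $\xi'=0$. Then $v=0$, so $f$ moves by $\xi f$, and the vector annihilates $I(f)$.

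Therefore $I(f)=I'(f')$ near $(F_0,F_0')$ on $R$, for a unique germ $I'$ at $f'_0$. This germ is an invariant, because the vectors $(0,\xi'F')$ are tangent to $R$. By symmetry, $I\mapsto I'$ is a bijection.

*Step 3: the correspondence is linear.* By (6), the map $R\to V\times V'$ given by $(f,f')$ has differential with kernel $\{(tw,\,t\,\iota w):w\in V\}$. So it has constant rank. Let $Y_0$ be the connected component through $(F_0,F'_0)$ of its fibre. Using the coordinates $(g,g')$, we view $Y_0$ as a submanifold of $V\times V'$. Its two projections are local isomorphisms.

Replacing $t$ by $t+s$ preserves equality of discriminants. Hence, for $(g,g')\in Y_0$ near $(g_0,g'_0)$ and for small $s$, the pair
$$\bigl((f_0+sg)+tg,\ \ (f'_0+sg')+tg'\bigr)$$
lies in $R$. Step 2 gives $I(f_0+sg)=I'(f'_0+sg')$. Thus $I_k(g)=I'_k(g')$ near $(g_0,g_0')$, and then on all of $Y_0$ by analytic continuation. By 4.2.1, $Y_0$ lies in the graph of a linear isomorphism $\Phi:V\to V'$. In particular $\Phi g_0=g'_0$.

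*Step 4: conclusion.* The identity
$$D(f_0+tg)=D'(f'_0+t\,\Phi g)$$
holds for $g$ in an open set, hence for all $g$. The coefficient of $t^\delta$ gives $D=D'\circ\Phi$. The identity then says that
$$D'(\Phi f_0+h)=D'(f'_0+h)\qquad\text{for all }h\in V'.$$

So the polynomial $D'$ is invariant under translation by $e=\Phi f_0-f'_0$, and $dD'(e)$ vanishes identically. By 2.1, the section $e$ vanishes at a general point of $X'$. Hence $e=0$. Thus $\Phi$ is an equivalence between $(X,F_0)$ and $(X',F'_0)$, which contradicts Step 1. ∎

**6.2. Pencils of hypersurfaces.**

**Theorem 6.2.1.** *Let $F$ be a general pencil of forms of degree $d\ge2$ on $\mathbb P^n$. Every Lefschetz pencil of such forms with the same critical values is obtained from $F$ by a linear change of variables, unless $n=1$ and $d\ge3$, or $(n,d)=(2,3)$. In these exceptional cases the assertion is false.*

*Proof.* For $d=2$, simultaneous diagonalization brings any Lefschetz pencil to the form $\sum(t-t_i)x_i^2$. For $n\ge2$, $d\ge3$ and $(n,d)\neq(2,3)$, apply 5.1.1 and 6.1.1.

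For $n=1$, an equivalence class of pencils is a covering $-f/g:\mathbb P^1\to\mathbb P^1$. When $d\ge3$, there are $d^{d-3}(2d-2)!/d!>1$ such coverings with given simple branch points [H].

Finally let $(n,d)=(2,3)$. Blowing up the nine base points gives an elliptic surface $Y\to\mathbb P^1$ with irreducible fibres, twelve of them nodal. Let $C_1,\dots,C_9$ be the exceptional curves and $\ell$ the class of a line. Contracting instead the curves of classes
$$\ell-C_2-C_3,\quad\ell-C_1-C_3,\quad\ell-C_1-C_2,\quad C_4,\ \dots,\ C_9$$
gives a second pencil of plane cubics with the same critical values.

An equivalence between the two pencils would give an automorphism of $Y$ over $\mathbb P^1$ taking the first set of nine curves to the second. The $j$-invariant is not constant, so this automorphism acts as $\pm1$ on $\mathrm{Pic}^0$ of the generic fibre. The kernel of restriction from $\mathrm{Pic}\,Y$ to the generic fibre is $\mathbb ZK_Y$. Hence $\ell-C_2-C_3-C_4$ would lie in the subgroup generated by $K_Y$ and the differences $C_i-C_j$. This is impossible, because in that subgroup the coefficient of $\ell$ is divisible by $3$. ∎

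*Remark.* Plane cubics satisfy (A) and (C). Their cone $B$ has codimension $2$: it misses the smooth and the irreducible nodal cubics, and it contains the unions of a conic and a transverse line. So the bound $3$ in condition (B) cannot be lowered.

## References

[A] S. Arakelov: *Families of algebraic curves with fixed degeneracies.* Izv. Akad. Nauk SSSR Ser. Mat. 35 (1971), 1269–1293.

[CS] L. Caporaso, E. Sernesi: *Characterizing curves by their odd theta-characteristics.* J. Reine Angew. Math. 562 (2003), 101–135.

[D] R. Donagi: *Generic Torelli for projective hypersurfaces.* Compositio Math. 50 (1983), 325–353.

[GKZ] I. Gelfand, M. Kapranov, A. Zelevinsky: *Discriminants, resultants, and multidimensional determinants.* Birkhäuser, 1994.

[G] M. Green: *The period map for hypersurface sections of high degree of an arbitrary variety.* Compositio Math. 55 (1985), 135–156.

[H] A. Hurwitz: *Über Riemann'sche Flächen mit gegebenen Verzweigungspunkten.* Math. Ann. 39 (1891), 1–60.

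[Ka] N. Katz: *Pinceaux de Lefschetz: théorème d'existence.* SGA 7 II, Exposé XVII, Lecture Notes in Math. 340, Springer, 1973.

[Ku] Vik. S. Kulikov: *On Chisini's conjecture II.* Izv. Math. 72 (2008), 901–913.

[OS] J. Ongaro, B. Shapiro: *A note on planarity stratification of Hurwitz spaces.* Canad. Math. Bull. 58 (2015), 596–609.

[S] E. Sernesi: *Deformations of algebraic schemes.* Grundlehren der Mathematischen Wissenschaften 334, Springer, 2006.

[T] B. Totaro: *Bott vanishing for algebraic surfaces.* Trans. Amer. Math. Soc. 373 (2020), 3609–3626.

[V] R. Vakil: *Twelve points on the projective line, branched covers, and rational elliptic fibrations.* Math. Ann. 320 (2001), 33–54.
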